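\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bn}{\bar\nabla}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
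\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{\bf $\Z_2^n$-Supergeometry over Analytic Bases\\ The Batchelor-Gawedzki Theorem beyond Stein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every smooth $\Z_2^n$-supermanifold is split. We find the exact range of validity of this theorem: over a smooth, real analytic or complex manifold $M$, all $\Z_2^n$-supermanifolds are split if and only if $H^1(M,\cF)=0$ for every vector bundle $\cF$. This includes all real analytic and all Stein manifolds. For a complex manifold of dimension at most two, the condition is equivalent to being Stein. Our main result shows that this equivalence fails in general, and that the splitting theorem can hold over a compact base. It holds over a compact complex parallelizable manifold if and only if every finite-dimensional complex representation of the fundamental group is completely reducible. Examples are the compact quotients $\Gamma\backslash\SL_m(\C)$, $m\ge3$. The key step is to prove that every holomorphic vector bundle on these manifolds is flat.
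\end{abstract}

\noindent{\bf MSC 2020}: 58A50, 32C11, 32L10, 32M10, 53C07, 22E40

\tableofcontents

\section{Introduction}

A $\Z_2^n$-supermanifold is locally given by base coordinates and by formal variables of nonzero degree, whose commutation signs are the scalar products of their degrees. It is split if it comes from a graded vector bundle over its base. Covolo, Grabowski and Poncin \cite{CGP} proved that all smooth $\Z_2^n$-supermanifolds are split. Their proof uses partitions of unity. Here we ask over which bases the theorem remains true when there are none.\medskip

The paper is organized as follows.\medskip

Section 2 fixes notation and states the main results that we quote.

In Section 3 we show that all $\Z_2^n$-supermanifolds over a smooth, real analytic or complex manifold $M$ are split if and only if
\begin{equation}\label{V}
H^1(M,\cF)=0\quad\text{for every vector bundle $\cF$ over $M$}
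\end{equation}
(Theorem \ref{crit}). This contains the theorem of \cite{CGP} and extends it to real analytic and Stein bases. It is natural to expect that a complex manifold satisfying (\ref{V}) must be Stein. We confirm this in dimension at most two and for open subsets of Stein manifolds.

The main result, Theorem \ref{main} in Section 4, shows that the expectation is false. It settles the splitting problem for all compact complex manifolds $X$ with trivial tangent bundle: \emph{all holomorphic $\Z_2^n$-supermanifolds over $X$ are split if and only if all finite-dimensional complex representations of $\pi_1(X)$ are completely reducible.} For instance, the Batchelor-Gawedzki Theorem holds over every compact quotient of $\SL_3(\C)$ by a lattice, although this manifold has no nonconstant holomorphic functions. We obtain non-Stein examples in every dimension $\ge6$.\smallskip

For $n=1$, the smooth splitting theorem is due to Gawedzki \cite{Gaw} and Batchelor \cite{Bat}. The holomorphic obstruction theory goes back to Green \cite{Gre} and Manin \cite{Man}. For $n=1$ it gives the sufficiency of (\ref{V}), hence the well-known real analytic and Stein cases, and our proof of sufficiency is an adaptation of it. Later versions of the smooth theorem treat $\Z$-graded manifolds \cite{KS} and $C^\infty$-superschemes \cite{ORT}. In the holomorphic category there are splitting criteria for an individual supermanifold, in terms of connections \cite{Kos,CSV} or of obstruction classes \cite{CN}, and Onishchik \cite{Oni} constructed nonsplit supermanifolds over every compact K\"ahler manifold. To our knowledge, no compact complex manifold of positive dimension was known over which all supermanifolds split, even for $n=1$.

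The closest earlier work on parallelizable manifolds is that of Winkelmann \cite{Wi1,Wi2}. Under the hypothesis of Theorem \ref{main}(c) he classified the irreducible \emph{flat} holomorphic vector bundles; see also \cite{Akh,Bis,BDL}. To verify (\ref{V}) one must control \emph{all} holomorphic vector bundles, and we prove that they are all flat.\smallskip

The proof of flatness has three steps.

1. A Chern-Weil identity bounds the curvature of any Hermitian holomorphic bundle by its mean curvature, except for a component in an explicit subspace. This is an analogue of L\"ubke's inequality \cite{Lub}, with the K\"ahler form replaced by a tensor built from the Lie bracket. It is inspired by the Bochner formulas of geometric superrigidity \cite{Cor,MSY}.

2. We restrict approximate Hermitian-Einstein metrics to a subsheaf of least rank and pass to a limit, in the spirit of \cite{UY,BS}. The curvature of the limit lies in the subspace of Step 1.

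3. This special curvature allows us to correct the Chern connection to a holomorphic connection. An induction on the rank, modelled on \cite{DPS}, concludes the proof.\smallskip

We do not decide whether (\ref{V}) implies the Stein property in dimensions $3$, $4$ and $5$.

\section{Preliminaries}

Manifolds are connected, Hausdorff and second countable. Let $M$ be a smooth, real analytic or complex manifold, with structure sheaf $\cO$. Vector bundles have finite rank, belong to the same category as $M$, and are identified with their sheaves of sections. We fix $n\ge1$.

\begin{definition}
A \emph{$\Z_2^n$-supermanifold over $M$} is a sheaf $\cA$ of $\Z_2^n$-graded associative unital algebras, with the sign rule $st=(-1)^{\langle\deg s,\deg t\rangle}ts$, together with a morphism $\varepsilon:\cA\to\cO$, subject to the following condition. Locally, $\cA$ is isomorphic to the sheaf $U\mapsto\cO(U)[[\xi^1,\dots,\xi^q]]$ of formal series in variables of nonzero degree, and $\varepsilon$ takes the constant term.
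\end{definition}

The ideal $\cJ=\ker\varepsilon$ is generated by the sections of nonzero degree, so isomorphisms preserve it. In a chart, $\cJ^k$ consists of the series of order $\ge k$. Hence $\cA=\varprojlim\cA/\cJ^k$, the quotient $\cS=\cJ/\cJ^2$ is a $\Z_2^n\setminus\{0\}$-graded vector bundle, and $\cJ^k/\cJ^{k+1}$ is its graded symmetric power $\odot^k\cS$. The supermanifold is \emph{split} if it is isomorphic to $\prod_{k\ge0}\odot^k\cS'$ for some $\Z_2^n\setminus\{0\}$-graded vector bundle $\cS'$. In the smooth case these are the notions of \cite{CGP}.\medskip

A compact complex manifold with trivial tangent bundle has the form $X=\Gamma\backslash G$, where $G$ is a simply connected complex Lie group and $\Gamma\simeq\pi_1(X)$ is a cocompact lattice \cite{Wan}. We integrate over $X$ with the $G$-invariant probability measure. For $x$ in the Lie algebra $\fg$, let $Z_x$ be the corresponding left-invariant holomorphic vector field on $X$. Then
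$$[Z_x,Z_y]=Z_{[x,y]},\qquad [Z_x,\bar Z_y]=0,\qquad \int Z_xu=\int\bar Z_xu=0$$
for every function or distribution $u$.

Representations are finite-dimensional and complex. A representation $V$ of $\Gamma$ defines a holomorphic vector bundle $E_V$, whose sections are the $\Gamma$-equivariant holomorphic maps $G\to V$. A holomorphic bundle is \emph{flat} if it is isomorphic to some $E_V$.\medskip

We will use the following five theorems.

\begin{thm}[Nie-Zhang {\cite[Theorem 1.1]{NZ}}]\label{NZ}
On a compact Gauduchon manifold, a semistable holomorphic vector bundle of degree zero has smooth Hermitian metrics whose mean curvatures tend to zero uniformly.
\end{thm}

\begin{thm}[Uhlenbeck-Yau \cite{UY}, see {\cite[Theorem 3.4.3]{LT}}]\label{UY}
Let $E$ be a Hermitian holomorphic bundle on a compact Hermitian manifold. If $\pi\in W^{1,2}(\End E)$ satisfies $\pi=\pi^*=\pi^2$ and $(1-\pi)\bar\partial\pi=0$, then $\pi$ is almost everywhere the orthogonal projection onto a coherent subsheaf of $E$.
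\end{thm}

\begin{thm}[Margulis \cite{Mar}, in the form given by Starkov \cite{Sta}]\label{MS}
Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$. Suppose that no epimorphism of $G$ onto a group locally isomorphic to $\mathrm{SO}(1,m)$ or $\mathrm{SU}(1,m)$ maps $\Gamma$ onto a lattice. Then $H^1(\Gamma,V)=0$ for every representation $V$.
\end{thm}

\begin{thm}[Agol \cite{Ago}]\label{Agol}
Every cocompact lattice in $\SL_2(\C)$ has a subgroup of finite index that maps onto $\Z$.
\end{thm}

\begin{thm}[Scheja \cite{Sch}]\label{Scheja}
If $Y$ is an analytic subset of codimension $\ge3$ in a complex manifold $M$, then $H^1(M,\cF)\simeq H^1(M\setminus Y,\cF)$ for every holomorphic vector bundle $\cF$ on $M$.
\end{thm}

\section{Split and nonsplit $\Z_2^n$-supermanifolds}

\begin{thm}\label{crit}
Let $M$ be a smooth, real analytic or complex manifold. All $\Z_2^n$-supermanifolds over $M$ are split if and only if $M$ satisfies \emph{(\ref{V})}.
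\end{thm}

\begin{proof}
Assume (\ref{V}) and let $\cA$ be a $\Z_2^n$-supermanifold over $M$. As in \cite{Kos}, we obtain a splitting from an Euler derivation. For $k\ge1$, let $\cD_k$ be the sheaf of degree zero derivations $D$ of $\cA$ such that $D\cJ^m\subset\cJ^{m+k}$ for all $m\ge0$.

Suppose that $D\in\cD_k$ kills the coordinates $(x,\xi)$ of a chart. The map $\cO\to\cJ^k/\cJ^{k+1}$ induced by $D$ is a derivation into a free module that kills $x$, so it vanishes by Hadamard's lemma. It follows that $D\in\cD_{k+1}$, and by induction that $D=0$. Thus, in a chart, $\cD_k$ consists of the degree zero operators
$$\sum a^i\partial_{x^i}+\sum b^l\partial_{\xi^l},\qquad a^i\in\cJ^k,\quad b^l\in\cJ^{k+1}.$$
Consequently $\cD_k/\cD_{k+1}$ is a vector bundle, and its sections over a chart lift to $\cD_k$.

Cover $M$ by charts $U_\alpha$ and put $\nu_\alpha=\sum\xi^l\partial_{\xi^l}$ on $U_\alpha$. Each $\nu_\alpha$ acts on $\cJ^m/\cJ^{m+1}$ as multiplication by $m$, so $\nu_\alpha-\nu_\beta\in\cD_1$. If these differences lie in $\cD_k$, they define a \v Cech cocycle in $\cD_k/\cD_{k+1}$, which is a coboundary by (\ref{V}). We can therefore correct the $\nu_\alpha$ by sections of $\cD_k$ so that the differences lie in $\cD_{k+1}$. The successive corrections converge $\cJ$-adically. We get a global degree zero derivation $\nu$ that acts as $m$ on each $\cJ^m/\cJ^{m+1}$.

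The sheaf $\cA/\cJ^k$ is then the direct sum of the eigensheaves of $\nu$ for the eigenvalues $0,\dots,k-1$, and the $m$-th eigensheaf maps isomorphically onto $\cJ^m/\cJ^{m+1}$. These decompositions are compatible as $k$ varies, and they are multiplicative because $\nu$ is a derivation. In the limit, $\cA\simeq\prod_m\odot^m\cS$.\smallskip

Conversely, let $(c_{\alpha\beta})$ be a cocycle representing a nonzero class in $H^1(M,\cF)$. Place
$$\cS=\cF\oplus\cO\theta_1\oplus\cO\theta_2\oplus\cO\theta_3$$
in degree $(1,0,\dots,0)$, so that $\odot\cS=\bigwedge\cS$. For a local section $c$ of $\cF$, let $g_c$ be the $\cO$-algebra automorphism of $\bigwedge\cS$ that fixes $\cF,\theta_1,\theta_2$ and sends $\theta_3$ to $\theta_3+\theta_1\theta_2c$. Since $g_cg_{c'}=g_{c+c'}$, the $g_{c_{\alpha\beta}}$ glue copies of $\bigwedge\cS$ into a $\Z_2^n$-supermanifold with $\cJ/\cJ^2=\cS$.

If it were split, the global section $\theta_3$ of $\cJ/\cJ^2$ would lift to a global section of $\cJ$. Such a lift is a family $s_\alpha\in\theta_3+\bigwedge^{\ge2}\cS$ with $s_\alpha=g_{c_{\alpha\beta}}s_\beta$. The components $\theta_1\theta_2e_\alpha$ of $s_\alpha$ in $\theta_1\theta_2\cF$ then satisfy $e_\alpha-e_\beta=c_{\alpha\beta}$, a contradiction.
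\end{proof}

Condition (\ref{V}) holds on smooth manifolds by partitions of unity, on Stein manifolds by Cartan's Theorem B, and on real analytic manifolds by \cite{Car,Gra}. This gives

\begin{cor}
Every $\Z_2^n$-supermanifold over a smooth, real analytic or Stein manifold is split.
\end{cor}

In many familiar situations there are no other complex examples.

\begin{prop}\label{stein}
Let $M$ be a complex manifold of positive dimension that satisfies \emph{(\ref{V})}. Then $M$ is not compact K\"ahler. If $\dim M\le2$, or if $M$ is open in a Stein manifold, then $M$ is Stein.
\end{prop}

\begin{proof}
On a compact K\"ahler manifold $H^1(M,\Omega^1)\ne0$. This excludes compact curves, and noncompact curves are Stein. A compact surface is K\"ahler if $b_1$ is even and has $H^1(M,\cO)\neq0$ if $b_1$ is odd \cite[Ch.~IV]{BHPV}.

Let $M$ be a noncompact surface, so that $H^2(M,\cO)=0$ \cite{Siu}, and let $Y\subset M$ be closed and discrete. Serre's construction, whose obstruction lies in $H^2(M,\cO)$, gives an exact sequence $0\to\cO\to\cF\to\mathcal I_Y\to0$ with $\cF$ locally free. Hence $H^1(M,\mathcal I_Y)=0$, and every function on $Y$ extends holomorphically to $M$. So $M$ is holomorphically separable and holomorphically convex.

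Finally, let $M$ be open in a closed submanifold $M'\subset\C^m$, and let $p\in M'\setminus M$. The map $(z_i-p_i):\cO^m\to\cO$ is surjective on $M$, and its kernel is a vector bundle. By (\ref{V}) there are $g_i\in\cO(M)$ with $\sum g_i(z_i-p_i)=1$. Along any sequence tending to $p$, some $g_i$ is unbounded. So $M$ is holomorphically convex, and hence Stein.
\end{proof}

\section{Batchelor-Gawedzki theorem over parallelizable manifolds}

\begin{thm}[Batchelor-Gawedzki Theorem for Compact Parallelizable Bases]\label{main}
Let $X=\Gamma\backslash G$, where $G$ is a simply connected complex Lie group and $\Gamma$ is a cocompact lattice. For each $n\ge1$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] Every holomorphic $\Z_2^n$-supermanifold over $X$ is split.
\item[\rm(b)] Every representation of $\Gamma$ is completely reducible.
\item[\rm(c)] $G$ is semisimple, and $\Gamma$ has dense projection to every simple factor of $G$ isomorphic to $\SL_2(\C)$.
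\end{itemize}
When these conditions hold, every holomorphic vector bundle on $X$ is flat.
\end{thm}

By Theorem \ref{crit}, (a) is equivalent to (\ref{V}). Condition (b) says that $H^1(\Gamma,V)=0$ for all $V$.

\subsection{Cohomology of flat bundles}

The next lemma is essentially known; compare \cite{Akh,Bis,Wi1}.

\begin{lem}\label{flat}
Let $G$ be semisimple.
\begin{itemize}
\item[\rm(i)] A vector bundle on $X$ with a holomorphic connection is flat.
\item[\rm(ii)] Condition \emph{(b)} holds if and only if $H^1(X,E_V)=0$ for all $V$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The global holomorphic first order operators on the bundle with scalar symbol form a finite-dimensional Lie algebra. The symbol maps it onto $H^0(X,TX)=\fg$. By Levi's theorem this map has a Lie algebra section, which is a flat holomorphic connection.

(ii) The flat connection makes $H^q(X,E_V)$ a finite-dimensional $\fg$-module. The holomorphic de Rham complex $\bigwedge^\bullet\fg^*\otimes E_V$ resolves the local system $V$, so there is a spectral sequence
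$$H^p(\fg,H^q(X,E_V))\Rightarrow H^{p+q}(X,V).$$
By Whitehead's lemmas the terms with $p=1,2$ vanish. Therefore $H^1(\Gamma,V)\simeq H^1(X,E_V)^{\fg}$, which proves one implication.

If $W$ is a holomorphic $G$-module, then $E_W\simeq X\times W$, with connection $Z_x+x$. Hence
$$H^1(\Gamma,V\otimes W)\simeq\big(H^1(X,E_V)\otimes W\big)^{\fg}.$$
Taking $W=H^1(X,E_V)^*$ proves the other implication.
\end{proof}

\begin{prop}\label{easy}
In Theorem \ref{main}, \emph{(a)} implies \emph{(b)}, and \emph{(b)} is equivalent to \emph{(c)}.
\end{prop}

\begin{proof}
Suppose that $G$ is not semisimple. Then $\fg$ has a nonsplit extension of modules $0\to W\to W'\to\C\to0$. Integrating and conjugating, we may regard it as a nonsplit extension of \emph{antiholomorphic} representations $\rho$ of $G$. Under (a) or (b), there is a $\Gamma$-equivariant holomorphic map $s:G\to W'$ lifting $1$. The function $t=\rho^{-1}s$ descends to $X$ and satisfies $\bar Z_xt+d\rho(x)t=0$ for all $x$. So $\int t$ is a $G$-invariant lift of $1$, which is impossible.

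Thus each of the three conditions forces $G$ to be semisimple. Now (a) implies (b) by Lemma \ref{flat}(ii), and (c) implies (b) by Theorem \ref{MS}.

Suppose that the projection of $\Gamma$ to a factor $\SL_2(\C)$ is not dense. By Borel's density theorem, the Lie algebra of its closure is an ideal of the real Lie algebra $\mathfrak{sl}_2(\C)$, hence zero. So the projection is a cocompact lattice. By Theorem \ref{Agol}, $H^1(\Gamma',\C)\ne0$ for some $\Gamma'$ of finite index in $\Gamma$. Then $H^1(\Gamma,\C[\Gamma/\Gamma'])\neq0$ by Shapiro's lemma, and (b) fails.
\end{proof}

It remains to show that (c) forces all vector bundles to be flat. \emph{We assume \emph{(c)} until the end of the proof.} Write $G=\prod G_i$ with $G_i$ simple, and put $G_i'=\prod_{l\ne i}G_l$. If $G_i\simeq\SL_2(\C)$, then every $G_i'$-orbit in $X$ is dense.

\subsection{A curvature inequality}

Let $\fk=\bigoplus\fk_i$ be a compact real form of $\fg=\bigoplus\fg_i$. Choose a basis $e_1,\dots,e_N$ of $\fk$ that is adapted to the factors and orthonormal for minus the Killing form. Write $[e_a,e_b]=\sum_ct_{abc}e_c$. The constants $t_{abc}$ are real and totally antisymmetric, and
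\begin{equation}\label{norm}
\sum_{a,b}t_{abc}t_{abd}=\delta_{cd}.
\end{equation}
Give $X$ the Hermitian metric for which the fields $Z_a=Z_{e_a}$ are unitary. The operator $\Delta=\sum Z_a\bar Z_a$ is a positive multiple of the Laplace-Beltrami operator. Since $\int\Delta u=0$ for all $u$, the metric is Gauduchon.

For a Hermitian holomorphic bundle and $x\in\fk$, let $\nabla_x$ and $\bn_x$ be the Chern covariant derivatives along $Z_x$ and $\bar Z_x$. We have
$$[\nabla_x,\nabla_y]=\nabla_{[x,y]},\qquad[\bn_x,\bn_y]=\bn_{[x,y]},\qquad F(x,y):=[\nabla_x,\bn_y].$$
The curvature components $F_{ab}=F(e_a,e_b)$ satisfy $F_{ab}^*=F_{ba}$. The mean curvature is $K=\sum F_{aa}$.

Let $\Theta$ be a closed current of bidegree $(p,p)$. Evaluate $d\Theta=0$ on the fields $Z_x,\bar Z_y$ and integrate over $X$. The derivative terms disappear, and we find that the average of $\Theta$ is a Lie algebra $p$-cocycle in its holomorphic arguments. Since $H^1(\fg,\C)=H^2(\fg,\C)=0$, this gives
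\begin{align}
\int\Theta(Z_x,\bar Z_y)&=0&&(p=1),\label{av1}\\
\int\Theta(Z_x,Z_y,\bar Z_z,\bar Z_w)&=\gamma_{z,w}([x,y])\quad\text{for some }\gamma_{z,w}\in\fg^*&&(p=2).\label{av2}
\end{align}
By (\ref{av1}), every line bundle has degree zero, and thus has a metric with $K=0$. It follows that every vector bundle is semistable of degree zero, so Theorem \ref{NZ} applies to all of them.

\begin{lem}\label{codim}
Every proper analytic subset of $X$ has codimension at least $3$.
\end{lem}

\begin{proof}
Formula (\ref{av1}), applied to currents of integration, excludes hypersurfaces. Let $Y$ be irreducible of codimension $2$. At a regular point $y$, let $\nu_y\in\bigwedge^2\fg^*$ be a unit generator of the second exterior power of the conormal space. For $\zeta\in\bigwedge^2\fg$, the average of $[Y](\zeta,\bar\zeta)$ is a nonzero constant times $\int_Y|\nu_y(\zeta)|^2$. By (\ref{av2}), $\nu_y$ vanishes on the kernel of the bracket $\bigwedge^2\fg\to\fg$. So $\nu_y$ is the Killing product of $[\cdot,\cdot]$ with some $v\in\fg$. Its radical $T_yY$ is the centralizer of $v$, and $\ad v$ has rank $2$.

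On $\fg_i\setminus\{0\}$, the rank of $\ad v$ is smallest at a highest root vector, since these vectors form the unique closed orbit in $\mathbb P(\fg_i)$. This smallest rank is $2$ for $\mathfrak{sl}_2$ and is larger otherwise. Hence $v$ lies in one factor $\fg_i\simeq\mathfrak{sl}_2$, and $T_yY\supset\bigoplus_{l\ne i}\fg_l$. As $Y$ is irreducible, the same $i$ works at all regular points. Then $Y$ is $G_i'$-invariant, hence dense, a contradiction.
\end{proof}

Let $\cN$ be the space of complex $N\times N$ matrices $(M_{ab})$ that are traceless and block diagonal with respect to $\bigoplus\fk_i$, and whose block on each $\fk_i$ of rank $\ge2$ has the form $M_{ab}=\sum_ct_{abc}\psi_c$ with $\psi_c\in\C$. We denote by $F^\perp$ the component of $(F_{ab})$ orthogonal to $\cN$. The projection acts on the indices $a,b$ only.

\begin{prop}\label{curv}
There is a constant $C$ such that $\|F^\perp\|_{L^2}\le C\|K\|_{L^2}$ for every Hermitian holomorphic vector bundle on $X$.
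\end{prop}

\begin{proof}
Up to a constant factor, the average of the closed form $\tr(F\wedge F)$ has components
$$\Theta_{aba'b'}=\int\tr\big(F_{aa'}F_{bb'}-F_{ab'}F_{ba'}\big).$$
By (\ref{av2}) and (\ref{norm}), $\sum\Theta_{abab}=\sum t_{abc}t_{a'b'c}\Theta_{aba'b'}$. In other words,
\begin{equation}\label{ident}
\|K\|_{L^2}^2=\|F\|_{L^2}^2+2\int\sum t_{abc}t_{a'b'c}\tr(F_{aa'}F_{bb'}).
\end{equation}
At each point, expand the $F_{ab}$ in an orthonormal basis of Hermitian endomorphisms. The coefficients form Hermitian matrices $M$, and the integrand on the right of (\ref{ident}) is the sum of the numbers
$$Q(M)=|M|^2+2\sum t_{abc}t_{a'b'c}M_{aa'}M_{bb'}.$$
It suffices to show that $Q\ge0$ and that $Q(M)=0$ implies $M\in\cN$. Indeed, $\cN$ is stable under $M\mapsto M^*$, and we then have $|M^\perp|^2\le C^2Q(M)$.

Write $M=R+\sqrt{-1}\,A$, with $R$ real symmetric and $A$ real antisymmetric. Let $T$ be the symmetric operator $\sum_c\ad e_c\otimes\ad e_c$ on $\fk\otimes\fk$. Then
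$$Q(M)=\langle(1+2T)R,R\rangle+\langle(1-2T)A,A\rangle.$$
The operator $T$ preserves each block $\fk_i\otimes\fk_l$ and vanishes on it if $i\ne l$.

For the antisymmetric part, the Jacobi identity $\sum_c(t_{abc}t_{a'b'c}-t_{a'bc}t_{ab'c})=\sum_ct_{aa'c}t_{bb'c}$ gives
$$2\langle TA,A\rangle=\sum_c\Big(\sum_{a,b}t_{abc}A_{ab}\Big)^2.$$
By (\ref{norm}), $\langle(1-2T)A,A\rangle$ is therefore the squared distance from $A$ to the span of the matrices $(t_{abc})_{a,b}$, $1\le c\le N$. This span lies in $\cN$.

For the symmetric part, note that the Casimir operator on $\fk_i\otimes\fk_i$ is $2-2T$. Let $\vartheta$ be the highest root of $\fg_i$ and $\varrho$ the half sum of its positive roots, so that $(\vartheta,\vartheta+2\varrho)=1$. The largest Casimir eigenvalue belongs to the highest weight $2\vartheta$ and equals $2+2(\vartheta,\vartheta)$. Hence
$$1+2T\ge1-2(\vartheta,\vartheta)\qquad\text{on }\fk_i\otimes\fk_i.$$
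Summing over all roots $\alpha$, we have $(\vartheta,\vartheta)=\sum(\alpha,\vartheta)^2\ge2(\vartheta,\vartheta)^2$, with equality only in rank one. So $1+2T$ is nonnegative, and it is positive definite on the blocks of rank $\ge2$. Finally, $T$ fixes the identity matrix, so the kernel of $1+2T$ consists of traceless matrices. This kernel thus lies in $\cN$.
\end{proof}

\subsection{A limit metric}

Subsheaves are always coherent. Let $S$ be a saturated subsheaf of rank $r\ge1$ of a vector bundle $E$, that is, $E/S$ is torsion free. Then $S$ is reflexive. Put $L=\det S$ and give $L$ a metric with $K=0$. The inclusion of $S$ induces a section $\sigma$ of $L^*\otimes\bigwedge^rE$. On $X_0=\{\sigma\neq0\}$, the sheaf $S$ is a subbundle.

For a metric $h$ on $E$, let $p$ be the orthogonal projection onto $S$ and let $\beta=(\beta_a)$ be the second fundamental form. With $u=\log|\sigma|_h^2$, the Gauss equation and its trace read
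\begin{equation}\label{gauss}
F^S_{ab}=pF_{ab}p-\beta_b^*\beta_a,\qquad\Delta u=|\beta|^2-\tr(pK)\qquad\text{on }X_0.
\end{equation}

\begin{lem}\label{sub}
Put $\kappa=r\sup|K|$. For every real $t$,
$$\int_{X_0}|\beta|^2\le\kappa,\qquad\int_{\{t\le u\le t+1\}}\sum_a|Z_au|^2\le2\kappa,\qquad\int(\sup u-u)\le C\kappa,$$
where $C$ depends only on $X$.
\end{lem}

\begin{proof}
Let $\phi$ be a smooth convex function that is constant near $-\infty$ and has $\phi'\le1$. Then $\phi(u)$ is smooth on $X$, and
$$\Delta\phi(u)\ge\phi'(u)|\beta|^2+\phi''(u)\sum|Z_au|^2-\kappa.$$
Integrate over $X$. Letting $\phi'$ increase to $1$ gives the first bound. Choosing $\phi''\ge\frac12$ on $[t,t+1]$ gives the second. Since $\Delta\phi(u)\ge-\kappa$, Green's formula gives $\sup\phi(u)-\int\phi(u)\le C\kappa$. Letting $\phi(u)$ decrease to $u$ gives the third.
\end{proof}

Call $S$ \emph{minimal} if all its nonzero subsheaves have rank $r$.

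\begin{prop}\label{limit}
If $S$ is minimal, then $S|_{X_0}$ has a smooth Hermitian metric with $F^\perp=0$.
\end{prop}

\begin{proof}
Fix a smooth metric $h_0$ on $E$. By Theorem \ref{NZ} there are metrics $h_j$ with $\kappa_j=r\sup|K(h_j)|\to0$. Let $k_j$ be the restriction of $h_j$ to $S|_{X_0}$. By Proposition \ref{curv}, Lemma \ref{sub} and (\ref{gauss}),
\begin{equation}\label{small}
\int_{X_0}|F(k_j)^\perp|_{k_j}\longrightarrow0.
\end{equation}
Write $k_j=k_0(f_j\,\cdot,\cdot)$, and let $\partial_0$ be the $(1,0)$ part of the Chern connection of $k_0$. The Chern connections of $k_j$ and $k_0$ differ by $B_j=f_j^{-1}\partial_0f_j$. Norms without a subscript refer to $h_0$, constants are independent of $j$, and we pass to subsequences freely.\medskip

\noindent\emph{Step 1: compactness.} View $\sigma$ as a map $L\to E\otimes\bigwedge^{r-1}E$. Its image is saturated, by Lemma \ref{codim}. For the metric $h_j\otimes\bigwedge^{r-1}h_0$, whose mean curvature is uniformly bounded, the squared norm of this map is $|\sigma|^2\tr f_j$. Multiply $h_j$ by a constant so that the supremum of this function is $1$. This changes no curvature. Lemma \ref{sub} now gives
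\begin{equation}\label{upper}
f_j\le|\sigma|^{-2},\qquad\int-\log\big(|\sigma|^2\tr f_j\big)\le C.
\end{equation}

Next, for $\delta>0$, embed $S$ diagonally in $E\oplus E$, with the metric $h_j\oplus\delta h_0$. The mean curvature is bounded independently of $j$ and $\delta$. The induced metric on $S$ is $k_0((f_j+\delta)\cdot,\cdot)$. The quotient $(S\oplus S)/S\simeq S$ has the metric $k_0(\delta f_j(f_j+\delta)^{-1}\cdot,\cdot)$, and the component of the second fundamental form in this quotient is $B_j$. By Lemma \ref{sub}, the forms
$$\gamma_{j,\delta}=\delta^{1/2}f_j^{-1/2}(f_j+\delta)^{-1/2}\,(\partial_0f_j)\,(f_j+\delta)^{-1/2}$$
are therefore bounded in $L^2(X_0)$, uniformly in $j$ and $\delta$.

Taking $\delta=1$ and using (\ref{upper}), we see that the self-adjoint endomorphisms $f_j$ are bounded in $W^{1,2}_{\loc}(X_0)$. So $f_j\to f\ge0$ almost everywhere and weakly in $W^{1,2}_{\loc}$. By (\ref{upper}) and Fatou's lemma, $f\ne0$ almost everywhere.\medskip

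\noindent\emph{Step 2: $f$ is invertible.} The endomorphism $P=\delta(f_j+\delta)^{-1}$ satisfies $0\le P\le1$ and
$$\partial_0P=-(1-P)^{1/2}\,\gamma_{j,\delta}\,P^{1/2}.$$
Let first $j\to\infty$ and then $\delta\to0$. In both limits $P$ converges boundedly almost everywhere, and $\gamma$ converges weakly in $L^2$ along a subsequence. The final limit of $P$ is the orthogonal projection $\pi$ onto $\ker f$, and it satisfies $\partial_0\pi=-(1-\pi)\gamma\pi$ with $\gamma\in L^2(X_0)$. Taking adjoints gives $(1-\pi)\bar\partial\pi=0$.

Extend $\pi$ by zero on the $h_0$-orthogonal complement of $S$. This equation is preserved, because $S$ is a holomorphic subbundle over $X_0$. The extension lies in $W^{1,2}(X_0)$, because the second fundamental form for $h_0$ is in $L^2$. It then lies in $W^{1,2}(X)$, because $X\setminus X_0$ is a proper analytic subset. By Theorem \ref{UY}, $\pi$ defines a subsheaf of $E$. This subsheaf is contained in the saturated sheaf $S$, and it has rank $<r$ since $f\ne0$. By minimality $\pi=0$.

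Put $u_j=\log|\sigma|^2_{h_j}=\log(|\sigma|^2\det f_j)$ and $c_j=\sup u_j$. By Lemma \ref{sub}, $u_j-c_j\to0$ in $L^1$, and we may assume almost everywhere. We have just shown that $u_j$ has a finite limit almost everywhere. So $c_j$ tends to a real number $c$, and $\det f=e^c|\sigma|^{-2}$. Together with (\ref{upper}), this shows that $f$ and $f^{-1}$ are locally bounded on $X_0$.\medskip

\noindent\emph{Step 3: the limit equation.} Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\chi_j=\chi(u_j-c_j)$. Then $\chi_j\to1$ almost everywhere, and $\|d\chi_j\|_{L^2}^2\le C\kappa_j\to0$ by Lemma \ref{sub}.

Fix a compact subset of $X_0$. On its part where $u_j\ge c_j-2$, both $f_j$ and $f_j^{-1}$ are uniformly bounded. Consequently:
\begin{itemize}
\item $\chi_jF(k_j)^\perp\to0$ in $L^1_{\loc}$, by (\ref{small});
\item $|d\chi_j|\,|B_j|\to0$ in $L^1_{\loc}$;
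\item $\chi_jB_j=(\chi_jf_j^{-1})\partial_0f_j$ tends weakly in $L^2_{\loc}$ to $B=f^{-1}\partial_0f$.
\end{itemize}
We can thus pass to the limit in the component orthogonal to $\cN$ of the identity
$$\chi_jF(k_j)_{ab}=\chi_jF(k_0)_{ab}-\bn_b(\chi_jB_{j,a})+(\bar Z_b\chi_j)B_{j,a}.$$
The metric $k=k_0(f\cdot,\cdot)$ therefore satisfies $F(k)^\perp=0$ in the sense of distributions.\medskip

\noindent\emph{Step 4: smoothness.} In a local holomorphic frame, regard $k$ as a matrix and put $A_a=k^{-1}Z_ak\in L^2_{\loc}$. The elements of $\cN$ are traceless, so $\sum\bar Z_aA_a=0$. It follows that, weakly,
\begin{equation}\label{harm}
\Delta k=\sum A_a^*kA_a\ge0,\qquad\Delta(k^{-1})=\sum A_ak^{-1}A_a^*\ge0.
\end{equation}
For a constant vector $\zeta$, the functions $\zeta^*k^{\pm1}\zeta$ are thus bounded and subharmonic.

Let $v$ be such a function and let $m(s)$ be its essential supremum on the ball of radius $s$ about a point $y$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, the mean of $m(4s)-v$ over the ball of radius $2s$ is at most $C(m(4s)-m(s))$. This tends to $0$ with $s$. So $y$ is a Lebesgue point of $v$, with value $m(0+)$.

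By polarization, $k$ has a Lebesgue value $k(y)$ at every point $y$, and $k^{-1}$ then has the Lebesgue value $k(y)^{-1}$. Since the Lebesgue values are the essential upper limits, we get $k\le k(y)+o(1)$ and $k^{-1}\le k(y)^{-1}+o(1)$ near $y$. Hence $k$ is continuous. The first equation in (\ref{harm}) is a diagonal elliptic system whose right side is smooth and quadratic in the gradient. Continuous $W^{1,2}$ solutions of such systems are smooth \cite[Ch.~8]{LU}.
\end{proof}

\subsection{Holomorphic connections}

\begin{prop}\label{conn}
A minimal saturated subsheaf $S$ of a vector bundle on $X$ is a flat vector bundle.
\end{prop}

\begin{proof}
Give $S|_{X_0}$ the metric of Proposition \ref{limit}. For each $i$ and each $x\in\fk_i$, we construct an endomorphism $v_x$ such that $D_x=\nabla_x+v_x$ commutes with all the $\bn_y$, $y\in\fk$. Recall that $F(x,y)=0$ when $x$ and $y$ lie in different factors.\medskip

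\noindent\emph{Factors of rank at least two.} Since $F^\perp=0$, there is a linear map $\psi$ from $\fk_i$ to the smooth sections of $\End S|_{X_0}$ such that $F(x,y)=\psi([x,y])$ for $x\in\fk_i$ and $y\in\fk$. The Jacobi identity for $\nabla_x,\bn_y,\bn_z$ reads
$$[\bn_y,\psi([x,z])]-[\bn_z,\psi([x,y])]=\psi([x,[y,z]]).$$
For $y\in\fk$ and $w\in\fk_i$, put $H(y,w)=[\bn_y,\psi(w)]-\psi([y,w])$. By the Jacobi identity in $\fk$, the last equation becomes
$$H(y,[x,z])=H(z,[x,y]).$$
If $y$ lies in another factor, the right side is zero. If $x,y,z\in\fk_i$, the expression $H(y,[x,z])$ is symmetric in $y,z$ and antisymmetric in $x,z$, so again it is zero. As $[\fk_i,\fk_i]=\fk_i$, we get $H=0$. Therefore
$$[\nabla_x-\psi(x),\bn_y]=\psi([x,y])+\psi([y,x])=0,$$
and we take $v_x=-\psi(x)$.\medskip

\noindent\emph{Factors of rank one.} Let $\cV$ be the space of smooth sections of $\End S|_{X_0}$ that commute with $\nabla_z$ and $\bn_z$ for all $z\in\bigoplus_{l\ne i}\fk_l$. These sections are parallel along the $G_i'$-orbits. Fix $y_0\in X_0$. The set of $g\in G_i'$ with $y_0g\in X_0$ is the complement of a proper analytic subset, so it is connected and dense in $G_i'$. Its image is dense in $X$, by (c). An element of $\cV$ is thus determined by its value at $y_0$, and $\dim\cV<\infty$.

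For $x\in\fk_i$, the operators $\nabla_x$ and $\bn_x$ commute with all these $\nabla_z$ and $\bn_z$. Hence $F(x,y)\in\cV$ and $[\bn_y,\cV]\subset\cV$ for $x,y\in\fk_i$. So
$$\cV\oplus\operatorname{span}_\C\{\nabla_x:x\in\fk_i\}$$
is a finite-dimensional $\fk_i$-module, with $y$ acting as $[\bn_y,\cdot]$, and its quotient by $\cV$ is a trivial module. By Weyl's theorem there are $v_x\in\cV$ such that $\nabla_x+v_x$ is $\fk_i$-invariant. This operator also commutes with the $\bn_z$ from the other factors.\medskip

The operators $D_{e_a}$ preserve holomorphic sections, so they define a holomorphic connection on $S|_{X_0}$. As $S$ is reflexive and $X\setminus X_0$ has codimension $\ge3$, the connection extends to $S$. A coherent sheaf with a holomorphic connection is locally free. Now apply Lemma \ref{flat}(i).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Proposition \ref{easy} and Lemma \ref{flat}(ii), condition (c) implies that $H^1$ vanishes for all flat bundles. We show by induction on the rank that every saturated subsheaf $R$ of a vector bundle $E$ is a flat bundle. Rank zero is trivial.

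If $R\neq0$, choose a nonzero subsheaf of $R$ of least rank $r$, and let $S\subset R$ be its saturation in $E$. Then $S$ is minimal, hence flat by Proposition \ref{conn}. The map
$$R\longrightarrow L^*\otimes\textstyle\bigwedge^{r+1}E,\qquad e\longmapsto\sigma\wedge e,$$
has kernel $S$. The saturation $R'$ of its image has smaller rank than $R$, so it is flat by induction. Outside a proper analytic subset $Y$, we have an exact sequence of vector bundles
$$0\to S\to R\to R'\to0.$$
By Lemma \ref{codim} and Theorem \ref{Scheja}, its class lies in
$$H^1(X\setminus Y,\Hom(R',S))\simeq H^1(X,\Hom(R',S))=0.$$
So $R\simeq S\oplus R'$ on $X\setminus Y$. Both sheaves are reflexive, and the isomorphism extends to $X$. This completes the induction.

Taking $R=E$, we see that every vector bundle on $X$ is flat, and hence that (\ref{V}) holds. By Theorem \ref{crit}, (c) implies (a). The other implications are Proposition \ref{easy}.
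\end{proof}

\begin{cor}
In every dimension $d\ge6$ there is a non-Stein complex manifold over which all holomorphic $\Z_2^n$-supermanifolds are split, for all $n\ge1$. It can be chosen compact if $d=6$, or if $d$ is the dimension of a complex simple Lie group of rank at least two.
\end{cor}

\begin{proof}
Every complex simple Lie group has cocompact lattices \cite{Bor}, and in rank $\ge2$ they all satisfy (c). For $d=6$, take the norm one units of a maximal order in a quaternion division algebra over a totally imaginary quartic field. They form a cocompact lattice in $\SL_2(\C)^2$ with dense projections. Let $X$ be the quotient.

For $d>6$, let $\cF$ be a vector bundle on $X\times\C^{d-6}$ and let $\operatorname{pr}$ be the second projection. The restriction of $\cF$ to each fibre has $H^1=0$. By Grauert's theorems, $R^1\operatorname{pr}_*\cF=0$ and $\operatorname{pr}_*\cF$ is coherent. The Leray spectral sequence and Theorem B give $H^1(X\times\C^{d-6},\cF)=0$. This manifold contains $X$, so it is not Stein.
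\end{proof}

\begin{remark}
Under the conditions of Theorem \ref{main}, every holomorphic $\Z_2^n$-supermanifold over $X$ is the superization of a flat graded bundle. It thus comes from a family of $2^n-1$ representations of $\Gamma$, one for each nonzero degree. Moreover, Winkelmann's classification of the flat bundles on $X$ \cite{Wi2} becomes a classification of all holomorphic vector bundles on $X$.
\end{remark}

\end{document}
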